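# A short proof of the Nenning–Rainer theorem on Trouvé groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nenning and Rainer proved that, for the classical and the ultradifferentiable spaces $\mathcal A$ of test functions on $\mathbb R^d$, the time-one flows of time-integrable $\mathcal A$-vector fields form the identity component of $\operatorname{Diff}\mathcal A$. We give one elementary proof for all these spaces. It rests on a pointwise bound for Taylor polynomials that is preserved by Picard iteration. It uses neither Faà di Bruno's formula, nor an ultradifferentiable implicit function theorem, nor the Lie group structure of $\operatorname{Diff}\mathcal A$.

## 1. The theorem

We first describe the spaces of [NR] in a common notation. Let $I=[0,1]$. For a smooth map $f:\mathbb R^d\to\mathbb R^d$ and integers $m,k\ge0$, put
$$
[f]_k(x)=\sum_{|\alpha|=k}\frac{|\partial^\alpha f(x)|}{\alpha!},\qquad
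q_{m,k}(f)=\big\|(1+|x|)^m[f]_k\big\|_{L^p}.
$$
Here $|\cdot|$ is the Euclidean norm, so the operator norm of $Df$ satisfies $\|Df\|\le[f]_1\le d\|Df\|$. The exponent $p$ and the range of $m$ depend on the row of the following table.

| $p$ | $m$ | support | unweighted | Beurling | Roumieu |
|---|---|---|---|---|---|
| $1\le p\le\infty$ | $m=0$ | arbitrary | $W^{\infty,p}$ | $W^{(M),p}$ | $W^{\{M\},p}$ |
| $p=\infty$ | all $m\ge0$ | arbitrary | $\mathcal S$ | $\mathcal S^{(M)}_{(L)}$ | $\mathcal S^{\{M\}}_{\{L\}}$ |
| $p=\infty$ | $m=0$ | compact | $\mathcal D$ | $\mathcal D^{(M)}$ | $\mathcal D^{\{M\}}$ |

For $p=\infty$, the spaces in the first row are written $\mathcal B$, $\mathcal B^{(M)}$, $\mathcal B^{\{M\}}$.

The sequence $M$ is *regular*. This means that $1=M_0\le M_1\le\cdots$, that $M$ is log-convex, and that it has moderate growth: $M_{j+k}\le H^{j+k}M_jM_k$ for some $H\ge1$. In the Beurling case $M$ is *strictly regular*, which means that also $M_k^{1/k}\to\infty$. The sequence $L$ satisfies $L_m\ge1$, and we take $L_0=1$ in the first and third rows. For $\sigma>0$ put
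$$
\|f\|_\sigma=\sup_{m,k}\frac{q_{m,k}(f)}{\sigma^{m+k}\,m!\,L_m\,M_k}.
$$

A *step* is the Fréchet space of smooth maps, supported in a fixed compact set in the third row, on which the following *defining seminorms* are finite:

- in the unweighted case, all $q_{m,k}$;
- in the Beurling case, all $\|\cdot\|_\sigma$;
- in the Roumieu case, one fixed $\|\cdot\|_\sigma$.

Each space $\mathcal A$ in the table is the locally convex inductive limit of its steps. There may be only one step, and any two steps embed continuously in a third.

The norms $\|\cdot\|'_\sigma$ of [NR] use the individual terms $|\partial^\alpha f_i|/|\alpha|!$ in place of $[f]_k$. Since $\alpha!\le|\alpha|!$ and $\sum_{|\alpha|=k}1/\alpha!=d^k/k!$, we have $\|f\|'_\sigma\le\|f\|_\sigma$ and $\|f\|_{d\sigma}\le d\|f\|'_\sigma$. So our spaces, and the vector fields defined next, are exactly those of [NR].

Let $\mathcal F_{\mathcal A}$ be the set of curves $u:t\mapsto u_t$ from $I$ into some step $E$ that are integrable by seminorm. That is, for each continuous seminorm $q$ on $E$, the curve is almost everywhere a $q$-limit of simple functions and $\int_0^1q(u_t)\,dt<\infty$. For a Banach step this is Bochner integrability. Every continuous curve in a step belongs to $\mathcal F_{\mathcal A}$. The flow of $u$ is the solution of
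$$
\Phi^u_t(x)=x+\int_0^tu_s(\Phi^u_s(x))\,ds .
$$
The *Trouvé group* is $\mathcal G_{\mathcal A}=\{\Phi^u_1:u\in\mathcal F_{\mathcal A}\}$. Finally, give
$$
\operatorname{Diff}\mathcal A=\{F\in\mathrm{Id}+\mathcal A:\ \inf\nolimits_x\det DF(x)>0\}
$$
the topology of $\mathcal A$, and let $\operatorname{Diff}_0\mathcal A$ be the connected component of $\mathrm{Id}$.

**Theorem** (Nenning–Rainer [NR, Theorem 4.3]). *For every space $\mathcal A$ in the table,*
$$\mathcal G_{\mathcal A}=\operatorname{Diff}_0\mathcal A .$$
*For every $u\in\mathcal F_{\mathcal A}$, the map $t\mapsto\Phi^u_t-\mathrm{Id}$ is a continuous curve in $\mathcal A$.*

## 2. Previous work and what is new

The group $\mathcal G_{\mathcal A}$ goes back to Trouvé; see [Yo]. Bruveris and Vialard [BV] identified it for Sobolev spaces of finite order. The only proof of the full theorem that I know is the original one in [NR].

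- For the inclusion $\subseteq$, that proof has eight propositions. The central one shows that the Picard operator is ultradifferentiable on a Banach space of paths. It then applies Yamanaka's ultradifferentiable implicit function theorem [Y1], and glues short time intervals by a composition theorem of [KMR]. Further estimates with Faà di Bruno's formula treat the different families, and the unweighted classes have a separate induction.
- For the inclusion $\supseteq$, it uses the theorems of Michor–Mumford [MM] and Kriegl–Michor–Rainer [KMR] that $\operatorname{Diff}\mathcal A$ is a Lie group. It also uses compact regularity of the Roumieu inductive limits.

For some unweighted classes, Lie-theoretic methods give the stronger property of $L^1$-regularity. See Glöckner [G] for $\mathcal D$, and Glöckner–Suri [GS, Proposition 1.6] for $\mathcal B$ and $\mathcal S$. These results do not cover the ultradifferentiable spaces.

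**What is new is the proof.** It uses none of the results above, and it simplifies the argument in three ways.

1. One pointwise estimate, which involves no weight sequence, controls both flows and inverses on the whole time interval (Lemma 2). One composition lemma transfers it to all the spaces (Lemma 3).
2. The constant in that estimate depends only on derivatives of order at most one. Therefore the Beurling and Roumieu cases are the same computation.
3. The same two lemmas show that $\mathcal G_{\mathcal A}$ is open and closed in $\operatorname{Diff}\mathcal A$. We do not even need to know that $\operatorname{Diff}\mathcal A$ is a group.

Several ingredients have precedents. Majorants are due to Cauchy, and majorant norms are applied to ultradifferentiable flows in [P] and [BF]. Choosing a separate radius for each order of differentiation is an idea from the local theory of Rudin, Komatsu and Yamanaka [R, K, Y2]; see also [RS, Proposition 1]. The segment $\mathrm{Id}+tf$ is used as in [NR, Proposition 4.4].

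We assume only textbook analysis: existence and uniqueness for ODEs with a time-integrable Lipschitz constant, Liouville's formula, the finite-dimensional implicit function theorem, the Arzelà–Ascoli theorem, and the inequalities of Minkowski and Sobolev.

## 3. The estimates

Sobolev's inequality $\|g\|_\infty\le c\sum_{|\beta|\le d+1}\|\partial^\beta g\|_{L^p}$ shows that every step, and hence $\mathcal A$, embeds continuously in $\mathcal B$. In the weighted cases it gives
$$
\|[f]_j\|_\infty\le c_\sigma\,(\kappa\sigma)^jM_j\,\|f\|_\sigma\qquad(j\ge0),\tag{1}
$$
with $\kappa\ge1$ independent of $\sigma$. For $p=\infty$ this holds by definition with $\kappa=1$. For $p<\infty$, $|\alpha|=j$ and $|\beta|=l\le d+1$, we have
$$
\|\partial^{\alpha+\beta}f\|_{L^p}\le (j+l)!\,\sigma^{j+l}M_{j+l}\|f\|_\sigma\le(2H\sigma)^{j+l}\,j!M_j\;l!M_l\,\|f\|_\sigma .
$$
Summing over $\beta$, and then over $\alpha$ with weights $1/\alpha!$, gives (1) with $\kappa=2dH$.

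### A chain rule

For $k\ge1$ and $r\ge0$ put
$$
N_k(f,x;r)=\sum_{j=1}^k[f]_j(x)\,r^j .
$$
This is a seminorm in $f$ and is nondecreasing in $r$. Also $N_k(\mathrm{Id},x;r)=d\cdot r$.

**Lemma 1.** *If $N_k(g,x;r)\le R$, then $N_k(f\circ g,x;r)\le N_k(f,g(x);R)$.*

*Proof.* For a polynomial $P(h)=\sum c_\alpha h^\alpha$ put $|P|_r=\sum|c_\alpha|r^{|\alpha|}$. This is subadditive, and it is submultiplicative on scalar polynomials. Let $P$ and $Q=(Q_1,\dots,Q_d)$ be the Taylor polynomials of degree $k$, without constant terms, of $f$ at $g(x)$ and of $g$ at $x$. Then $|Q_i|_r\le R$. The corresponding polynomial of $f\circ g$ is $P\circ Q$ with the terms of degree $>k$ deleted. Hence
$$
N_k(f\circ g,x;r)\le|P\circ Q|_r\le\sum_\alpha|c_\alpha|\prod_i|Q_i|_r^{\alpha_i}\le|P|_R=N_k(f,g(x);R).\qquad\square
$$

### Flows and inverses

For $u\in\mathcal F_{\mathcal A}$ put
$$
a_j=\int_0^1\|[u_t]_j\|_\infty\,dt<\infty\qquad(j\ge0).
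$$
Call a radius $R>0$ *$k$-small* if
$$\sum_{j=2}^ka_jR^{j-1}\le\tfrac14 .$$
Such radii exist for every $k\ge1$. Call a smooth diffeomorphism $G$ of $\mathbb R^d$ *$(u,C)$-controlled* if
$$
1+|G(x)-x|\le C,\qquad \det DG(x)\ge\frac1C,\qquad N_k(G,x;R/C)\le R
$$
for all $x$, all $k\ge1$ and all $k$-small $R$. We regard an element $f\in\mathcal A$ as a constant curve in $\mathcal F_{\mathcal A}$.

**Lemma 2.**

(a) *If $u\in\mathcal F_{\mathcal A}$, then all $\Phi^u_t$, $t\in I$, are $(u,C)$-controlled with $C=\max(1+a_0,\ d\,e^{a_1+1})$.*

(b) *If $f\in\mathcal A$ and $\|[f]_1\|_\infty\le\frac14$, then all $\Psi_t=(\mathrm{Id}+tf)^{-1}$, $t\in I$, exist and are $(f,C)$-controlled with $C=\max(1+\|f\|_\infty,\ 2^d)$.*

*Proof.* (a) Consider the Picard iterates
$$
\Phi_{0,t}=\mathrm{Id},\qquad \Phi_{n+1,t}=\mathrm{Id}+\int_0^tu_s\circ\Phi_{n,s}\,ds .
$$
Integrals are taken pointwise in $x$. The integrands here and below, and their $x$-derivatives, are measurable in $s$ and continuous in $x$, hence jointly measurable. The usual estimate $\|\Phi_{n+1,t}-\Phi_{n,t}\|_\infty\le a_0a_1^n/n!$ shows that $\Phi_{n,t}\to\Phi^u_t$ uniformly.

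Given $k$ and a $k$-small $R$, put
$$
r=\frac RC,\qquad\lambda(s)=\sum_{j=1}^k\|[u_s]_j\|_\infty R^{j-1},\qquad y(t)=d\cdot r\,\exp\int_0^t\lambda(s)\,ds .
$$
Since $\int_0^1\lambda\le a_1+\frac14$, we have $y(t)\le R$.

We claim that $\Phi_{n,t}$ is smooth and that $N_k(\Phi_{n,t},x;r)\le y(t)$ for all $t,x$ and all such $k,R$. This is clear for $n=0$. If it holds for $n$, Lemma 1 gives
$$
N_k(u_s\circ\Phi_{n,s},x;r)\le\sum_{j=1}^k\|[u_s]_j\|_\infty\,y(s)^j\le\lambda(s)y(s).\tag{2}
$$
These integrable bounds allow us to differentiate under the integral to every order. They give
$$
N_k(\Phi_{n+1,t},x;r)\le y(0)+\int_0^t\lambda(s)y(s)\,ds=y(t),
$$
which proves the claim.

Thus, for fixed $t$, the derivatives of $\Phi_{n,t}$ of each positive order are bounded uniformly in $n$. By Arzelà–Ascoli, $\Phi^u_t$ is smooth and all derivatives converge locally uniformly. So $N_k(\Phi^u_t,x;r)\le R$, and (2) also holds for $\Phi^u_s$.

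The map $\Phi^u_t$ is bijective because the ODE is uniquely solvable backwards in time. Finally, $|\Phi^u_t(x)-x|\le a_0$, and Liouville's formula gives
$$
\det D\Phi^u_t=\exp\int_0^t(\operatorname{div}u_s)\circ\Phi^u_s\,ds\ge e^{-a_1}.
$$

(b) The map $z\mapsto x-tf(z)$ is a contraction. So $\Psi_t$ exists and is the uniform limit of
$$
\Psi_{0,t}=\mathrm{Id},\qquad\Psi_{n+1,t}=\mathrm{Id}-tf\circ\Psi_{n,t}.
$$
Let $R$ be $k$-small and $r=R/C$. Since $C\ge2d$, we have $N_k(\mathrm{Id},x;r)\le R/2$. If $N_k(\Psi_{n,t},x;r)\le R$, then Lemma 1 gives
$$
N_k(\Psi_{n+1,t},x;r)\le\frac R2+\sum_{j=1}^ka_jR^j\le\frac R2+\frac R4+\frac R4=R .
$$
As in (a), the limit $\Psi_t$ is smooth and satisfies the same bound. The other two conditions follow from $|\Psi_t(x)-x|\le\|f\|_\infty$ and $0<\det(\mathbb 1+tDf)\le2^d$. $\square$

### Composition

**Lemma 3.** *Fix $u\in\mathcal F_{\mathcal A}$, $C\ge1$ and a step $E$. There is a step $E'$ with the following property. For each defining seminorm $q'$ of $E'$ there is a continuous seminorm $q$ on $E$ such that*
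$$
f\circ G\in E'\quad\text{and}\quad q'(f\circ G)\le q(f)
$$
*for all $f\in E$ and all $(u,C)$-controlled $G$.*

*Proof.* If $f$ is supported in $K$, then $f\circ G$ is supported in the closed $C$-neighbourhood of $K$. So only the seminorms need attention.

Since $1+|x|\le C(1+|G(x)|)$ and $\det DG\ge1/C$, a change of variables gives, for every continuous function $h$,
$$
\|(1+|x|)^m\,h\circ G\|_{L^p}\le C^{m+1}\|(1+|x|)^mh\|_{L^p}.
$$
In particular $q_{m,0}(f\circ G)\le C^{m+1}q_{m,0}(f)$. For $k\ge1$ and $k$-small $R$, Lemma 1 gives the pointwise bound
$$
(R/C)^k\,[f\circ G]_k\le\sum_{j=1}^kR^j\,[f]_j\circ G .
$$
Therefore
$$
q_{m,k}(f\circ G)\le C^{m+k+1}R^{1-k}\sum_{j=1}^kR^{j-1}q_{m,j}(f).\tag{3}
$$
This proves the unweighted case.

In the weighted cases we must choose $R$. Take $\sigma$ such that $\|\cdot\|_\sigma$ is finite and continuous on $E$ and $\int_0^1\|u_t\|_\sigma\,dt<\infty$. In the Roumieu case any large $\sigma$ will do. In the Beurling case every $\sigma>0$ will do. Put $\rho=\kappa\sigma\ge\sigma$. By (1), there is a constant $A$ with $a_j\le A\rho^jM_j$ for all $j$.

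By dominated convergence, there is $\delta>0$ such that
$$
\sum_{j\ge2}\min\big(a_j\delta^{j-1},\ A\rho M_12^{1-j}\big)\le\tfrac14.\tag{4}
$$
For $k\ge2$ define
$$
R_k=\min\Big(\delta,\ \frac1{2\rho\,M_k^{1/(k-1)}}\Big).
$$
Log-convexity and $M_1\ge1$ give $M_j\le M_1M_k^{(j-1)/(k-1)}$ for $1\le j\le k$. Hence
$$
\rho^jM_jR_k^{j-1}\le\rho M_12^{1-j}\qquad(1\le j\le k).\tag{5}
$$
By (4) and (5), $R_k$ is $k$-small. Moreover,
$$
R_k^{1-k}=\max\big(\delta^{1-k},\ (2\rho)^{k-1}M_k\big)\le c\,\tau^kM_k,\tag{6}
$$
where $c$ is independent of $k$ and

- $\tau=\max(2\rho,1/\delta)$ in the Roumieu case, because $M_k\ge1$;
- $\tau=2\rho$ in the Beurling case, because $M_k^{1/k}\to\infty$.

Insert $R=R_k$ and $q_{m,j}(f)\le\rho^{m+j}m!L_mM_j\|f\|_\sigma$ into (3). By (5), (6) and $\rho\le\tau$,
$$
q_{m,k}(f\circ G)\le2cC\rho M_1\,(C\tau)^{m+k}\,m!\,L_mM_k\,\|f\|_\sigma\qquad(k\ge2).
$$
For $k\le1$ we already have $q_{m,k}(f\circ G)\le C^{m+k+1}q_{m,k}(f)$. Altogether,
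$$
\|f\circ G\|_{C\tau}\le c'\|f\|_\sigma
$$
with $c'$ independent of $f$ and $G$. This proves the Roumieu case. In the Beurling case, $C\tau=2C\kappa\sigma$ runs through all positive numbers as $\sigma$ does, because $C$ and $\kappa$ do not depend on $\sigma$. This proves that case too. $\square$

## 4. Proof of the theorem

Write $\mathcal G=\mathcal G_{\mathcal A}$. It is a group. Indeed, the field $-u_{1-t}$ has time-one map $(\Phi^u_1)^{-1}$. The field equal to $2u_{2t}$ for $t\le\frac12$ and to $2v_{2t-1}$ for $t>\frac12$ has time-one map $\Phi^v_1\circ\Phi^u_1$.

### A. Flows are continuous in $\mathcal A$, and $\mathcal G\subseteq\operatorname{Diff}_0\mathcal A$

Let $u$ be integrable in the step $E$. Take $E'$ from Lemmas 2(a) and 3. By (2) we may differentiate the flow equation under the integral. Minkowski's inequality then gives, for $s\le t$,
$$
q_{m,k}(\Phi^u_t-\Phi^u_s)\le\int_s^tq_{m,k}(u_\theta\circ\Phi^u_\theta)\,d\theta .
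$$
Each defining seminorm $q'$ of $E'$ is a supremum of positive multiples of seminorms $q_{m,k}$. Hence, with $q$ as in Lemma 3,
$$
q'(\Phi^u_t-\Phi^u_s)\le\int_s^tq(u_\theta)\,d\theta .
$$
Any support condition of $E'$ is preserved by the integral. Since $\Phi^u_0=\mathrm{Id}$ and $q(u_\theta)$ is integrable, $t\mapsto\Phi^u_t-\mathrm{Id}$ is a continuous curve in $E'$, hence in $\mathcal A$. Since $\det D\Phi^u_t\ge1/C$, the flow is a path in $\operatorname{Diff}\mathcal A$ starting at $\mathrm{Id}$. So $\Phi^u_1\in\operatorname{Diff}_0\mathcal A$.

### B. If $f\in\mathcal A$ and $\|[f]_1\|_\infty\le\frac14$, then $\mathrm{Id}+f\in\mathcal G$

Put $v_t=f\circ(\mathrm{Id}+tf)^{-1}$. By Lemmas 2(b) and 3, the set $\{v_t:t\in I\}$ is bounded in a step $E'$. The identity
$$v_t(x+tf(x))=f(x)$$
says that $\mathrm{Id}+tf$ is the flow of $v$. So it suffices to show that $v$ is a continuous curve in some step.

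By the implicit function theorem, $v_t(x)$ is smooth in $(t,x)$. Differentiating the identity in $t$ gives $\partial_tv_t=-(Dv_t)v_t$. By the Leibniz rule,
$$
q_{m,k}(\partial_tv_t)\le c_k\sum_{j=0}^k\|[v_t]_{j+1}\|_\infty\;q_{m,k-j}(v_t),
$$
and the right side is bounded in $t$. Minkowski's inequality gives $q_{m,k}(v_t-v_s)\le c_{m,k}|t-s|$. This settles the unweighted case.

In the weighted cases, let $\|\cdot\|_\sigma$ be a defining seminorm of $E'$ and let $B=\sup_t\|v_t\|_\sigma$. In the supremum defining $\|v_t-v_s\|_{2\sigma}$, the terms with $m+k\ge n$ are at most $2^{1-n}B$. The finitely many other terms tend to $0$ as $s\to t$. So $v$ is continuous for $\|\cdot\|_{2\sigma}$, for every such $\sigma$. Thus it is continuous in a step.

### C. $\mathcal G$ is open and closed in $\operatorname{Diff}\mathcal A$

Let $F_0\in\operatorname{Diff}\mathcal A$. By Cramer's rule, $b=\sup_x\|DF_0(x)^{-1}\|$ is finite. The set
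$$
U=\Big\{F\in\operatorname{Diff}\mathcal A:\ \sup_x\|DF(x)-DF_0(x)\|<\frac1{16\,d\,b}\Big\}
$$
is an open neighbourhood of $F_0$. It suffices to show that if $U$ contains some $G\in\mathcal G$, then $U\subseteq\mathcal G$.

Let $F\in U$ and put $f=(F-G)\circ G^{-1}$. We have $F-G\in\mathcal A$, and $G^{-1}\in\mathcal G$ is a time-one flow. So $f\in\mathcal A$ by Lemmas 2(a) and 3. The Neumann series gives $\|DG(x)^{-1}\|\le2b$, and hence
$$
[f]_1\le d\,\|Df\|\le d\cdot\frac{2}{16\,d\,b}\cdot2b=\frac14 .
$$
By part B, $F=(\mathrm{Id}+f)\circ G\in\mathcal G$.

So $\mathcal G$ is open and closed. It contains $\mathrm{Id}$, and therefore it contains $\operatorname{Diff}_0\mathcal A$. Together with part A, this proves the theorem. $\blacksquare$

## 5. Remarks

**Moderate growth.** We used it only to prove (1) for $p<\infty$. The theorem therefore holds without moderate growth for all the spaces with $p=\infty$.

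**Topology.** We used only that the inclusions $E\to\mathcal A\to\mathcal B$ are continuous for every step $E$. So the proof applies equally if $\mathcal A$ carries the $c^\infty$-topology used in [KMR].

**Strict regularity.** We used it only in (6), and it cannot be dropped from the Beurling case. Take $d=1$, $M_k\equiv1$ and $u_t=\sin\in\mathcal B^{(M)}$. Then
$$
D\Phi^u_t(x)=\frac1{\cosh t-\sinh t\cos x}.
$$
For $t>0$ this function has complex poles, whereas every element of $\mathcal B^{(M)}$ extends to an entire function. In particular, [NR, Proposition 4.9] must be read with that paper's standing assumption of strict regularity.
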